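\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\hat{\mathfrak N}}
\newcommand{\Nt}{\tilde{\mathfrak N}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\XX}{\mathfrak X_\infty}

\begin{document}
\title{On local universal norms and the first layers of $\Z_p$-extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Movahhedi and Nguyen Quang Do expressed the Kummer radical $\A_F$ of the first layers of the $\Z_p$-extensions of a number field, and its twisted analogues, by means of norm subgroups of $p$-units. We derive their theorem from the reciprocity law, Hilbert's Theorem 90 and a Herbrand quotient, with no structure theorem for norm-coherent units or for the $p$-ramified Iwasawa module.
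\end{abstract}

\section*{Introduction}

Fix an odd prime $p$ and a number field $F$ containing $\mu_p$. The classes $a\in F^\bullet/F^{\bullet p}$ for which $\sqrt[p]{a}$ lies in some $\Z_p$-extension of $F$ form a group $\A_F$. Greenberg \cite{Gre78} studied it by twisted descent from the cyclotomic tower $F_\infty=\bigcup F_n$. Its relations with the Tate kernel, and with the groups $\hat U_n$ of everywhere local universal norms (the Gross kernels, or logarithmic units), were developed by Kolster \cite{Ko91}, Jaulent \cite{Ja91, Ja15a} and Hutchinson \cite{Hu17}. Jaulent \cite{Ja15b} also expressed $\A_F$ through an inverse limit over the whole tower. The main theorem of Movahhedi and Nguyen Quang Do \cite[Theorem 3.1]{MN13} locates it in a single explicit layer $F_n$: under the conjectures of Gross and Leopoldt, and in the notation listed below, there is an exact sequence
$$0\to \A'_F\to(\hat U'_n/p)^{G_n}\to X^\circ(-1)_\Gamma[p](1)\to0,$$
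which is the case $i=-1$ of a sequence valid for every twist $i$.

The proof in \cite{MN13} presents the radical $\N=\varinjlim(\hat U_n\otimes\QZ)$ as the quotient by $X^\circ$ of a cofree module built from \emph{global} universal norms. This rests on three theorems of Kuz'min \cite{Ku72}: the freeness of the norm-coherent $p$-units modulo roots of unity, the injectivity of their codescent, and the isomorphism $\hat U_n/\tilde U_n\simeq X^{\Gamma_n}$. To reach $\A_F$, the radical $\N$ is then identified with the Kummer dual of $\fr_\Lambda\XX$, using the weak Leopoldt theorem and \cite[Theorem 15]{Iw73}.

Our proof (Sections 1 and 2, ending with Theorem \ref{main}) needs none of these results, and global universal norms do not occur in it. The idea is that two commuting surjective operators $a,b$ on a module $M$ satisfy $M[a]/b\simeq M[b]/a$. Applied twice, this exchanges twisted descent to $F$ for \emph{untwisted} descent to a high layer, and the latter is computed by Hilbert's Theorem 90. A Herbrand quotient gives the required surjectivity, and a dimension count identifies $\A'_F$.

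The untwisted ingredients are known, and we include their proofs. The link between $H^1$ of logarithmic units and capitulation, and the value of their Herbrand quotient, are due to Jaulent (\cite[Th\'eor\`emes 4.5 and 3.6]{Ja94}; see also \cite[\S\S2 and 5]{Ja19}). Sequence (\ref{descent}) is in \cite[\S2]{Hu17}, and Lemma \ref{kummer} is Greenberg's. The two elementary properties of the operator $\theta$ used in Proposition \ref{twist} appear in \cite[\S2]{Ja15b}. Our contribution is the direct passage from these facts to all twists.

Section 3 is a complement. It deduces from Section 1 the lower bound of \cite[Theorem 2.1 and Corollary 2.5]{MN13}, which does not assume Gross' conjecture, again without quoting Kuz'min's theorems.

\medskip
Modules are written additively. The notation is close to that of \cite{MN13}.

\medskip\noindent
\begin{tabular}{rp{10.3cm}}
$r_2$ & number of complex places of $F$;\\
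$\Gamma$, $\Gamma_n$, $G_n$ & $\Gal(F_\infty/F)$, $\Gal(F_\infty/F_n)$, $\Gal(F_n/F)\simeq\Z/p^n$;\\
$\gamma$, $\kappa$, $\Lambda$ & a topological generator of $\Gamma$, the cyclotomic character, $\Z_p[[\Gamma]]$;\\
$\omega_n$, $\nu_{k,n}$ & $\gamma^{p^n}-1$ and $\omega_k/\omega_n$ (the norm from $F_k$ to $F_n$);\\
$\bar U_n$ & group of $p$-units of $F_n$, tensored with $\Z_p$;\\
$\hat U_n$ & elements of $\bar U_n$ which are local universal norms from $F_\infty$ at every finite prime;\\
$\tilde U_n$ & global universal norms $\bigcap_k\nu_{k,n}\bar U_k$, with $\tilde U_F=\tilde U_0$;\\
$(-)'$ & quotient by the image of the $p$-primary roots of unity;\\
$E_n$, $E$, $\N$ & $\hat U'_n$, $\bigcup E_n$, $E\otimes\QZ$;\\
$L_\infty$ & maximal abelian pro-$p$-extension of $F_\infty$ in which all primes split completely;\\
$X$, $X^\circ$ & $\Gal(L_\infty/F_\infty)$ and its maximal finite submodule;\\
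$\XX$ & Galois group of the maximal abelian pro-$p$-extension of $F_\infty$ unramified outside $p$.
\end{tabular}

\medskip
For an operator $a$ on a module $M$, the kernel is $M[a]$ and the cokernel is $M/a$. We write $\Div(M)$ for the maximal divisible subgroup, $\fr_\Lambda M$ for the quotient by the $\Lambda$-torsion, and $M(i)$ for the Tate twist. Cohomology is that of discrete modules.

The $\Lambda$-module $X$ is finitely generated and torsion, being a quotient of the unramified Iwasawa module \cite[\S13.3]{Wa97}. Gross' conjecture for all the layers is the hypothesis
\begin{center}
(G)\quad $X/\omega_n$, or equivalently $X[\omega_n]$, is finite for every $n\ge0$.
\end{center}

\section{Local universal norms along the tower}

\subsection{Rank and cohomology}

Put $R_n=F_n^\bullet\otimes\Z_p$. For a finite prime $v$ of $F_n$, let $\Gamma_{n,v}\simeq\Z_p$ be its decomposition group in $\Gamma_n$. The local reciprocity maps define a map $R_n\to\bigoplus_v\Gamma_{n,v}$. At $v\nmid p$ it is the valuation times the Frobenius, so its kernel lies in $\bar U_n$ and equals $\hat U_n$. An abelian $p$-extension of $F_n$ lies in $L_\infty$ exactly when its local reciprocity maps factor through the $\Gamma_{n,v}$. By class field theory, the cokernel is therefore $\Gal(L_\infty/F_n)^{\rm ab}$, which maps onto $\Gamma_n$ with kernel $X/\omega_n$. Writing $D_n$ for the kernel of the sum $\bigoplus_v\Gamma_{n,v}\to\Gamma_n$, we obtain the classical exact sequence (cf.\ \cite{Ja94})
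\begin{equation}\label{cft}
0\to\hat U_n\to R_n\to D_n\to X/\omega_n\to0 .
\end{equation}

Reciprocity turns an inclusion $F_n\subset F_k$ into the transfer. On the last term, this is $\nu_{k,n}:X/\omega_n\to X/\omega_k$. For $w\mid v$, the transfer $\Gamma_{n,v}\to\Gamma_{k,w}$ is multiplication by the index, hence is bijective. The sum of the components gets multiplied by $p^{k-n}$, and $\Gamma_n$ acts by permuting transitively the $w$ above $v$. Thus $D_n$ is identified with $D_k^{\Gamma_n}$.

\begin{lemma}\label{rank}
$\rank_{\Z_p}E_n=r_2p^n+\rank_{\Z_p}X/\omega_n$.
\end{lemma}

\begin{proof}
Let $s$ be the number of $p$-adic primes of $F_n$. The elements of $D_n$ supported at these primes form a module $D_n^{(p)}$ of rank $s-1$. Its inverse image in $R_n$ is $\bar U_n$, of rank $r_2p^n+s-1$ by Dirichlet's theorem. By (\ref{cft}), the map $\bar U_n\to D_n^{(p)}$ has kernel $\hat U_n$, and its cokernel is a submodule of $X/\omega_n$, of finite index because the class number is finite.
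\end{proof}

\begin{prop}\label{h1}
We have $E^{\Gamma_n}=E_n$ and $H^1(\Gamma_n,E)\hookrightarrow X/\omega_n$. Under {\rm(G)}, this gives isomorphisms of $\Gamma$-modules
$$H^1(\Gamma_n,E)\simeq X^\circ/\omega_n ,$$
and restriction from $\Gamma_n$ to $\Gamma_k$ becomes multiplication by $\nu_{k,n}$.
\end{prop}

\begin{proof}
Let $P_n$ be the image of $R_n$ in $D_n$, and let $0\to\hat U\to R\to P\to0$ be the union of the sequences $0\to\hat U_n\to R_n\to P_n\to 0$. As $\Z_p$ is flat over $\Z$, we have $R^{\Gamma_n}=R_n$, and $H^1(\Gamma_n,R)=0$ by Hilbert's Theorem 90. Hence $\hat U^{\Gamma_n}=\hat U_n$ and
$$H^1(\Gamma_n,\hat U)\simeq P^{\Gamma_n}/P_n=(P\cap D_n)/P_n\simeq\bigcup_{k\ge n}\Ker\bigl(X/\omega_n\xrightarrow{\nu_{k,n}}X/\omega_k\bigr),$$
with restriction induced by $D_n\subset D_k$, that is, by $\nu_{k,n}$. Since $\omega_n$ is surjective on $\mu_{p^\infty}$, this module has no $\Gamma_n$-cohomology in positive degree. So $E^{\Gamma_n}=E_n$ and $H^1(\Gamma_n,E)\simeq H^1(\Gamma_n,\hat U)$.

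An equality $\nu_{k,n}x=\omega_ky$ means that $x-\omega_ny\in X[\nu_{k,n}]$. The union above is thus the image of $\bigcup_kX[\nu_{k,n}]$ in $X/\omega_n$, and it remains to check that
\begin{equation}\label{two}
\bigcup_{k\ge n}X[\nu_{k,n}]=X^\circ\qquad\text{and}\qquad X^\circ\cap\omega_nX=\omega_nX^\circ .
\end{equation}
By (G), $X[\nu_{k,n}]\subset X[\omega_k]$ is finite. Conversely $\nu_{k,n}$ tends to $0$ in $\Lambda$, so it kills $X^\circ$ for large $k$. Finally, if $\omega_ny\in X^\circ$, then $\Lambda y$ is finite because $X[\omega_n]$ is, so $y\in X^\circ$.
\end{proof}

\subsection{The radical at infinite level}

Put $V_n=E_n\otimes\Q_p$ and $V=\bigcup V_n$, so that $\N=V/E$. Since $V^{\Gamma_n}=V_n$ and $H^1(\Gamma_n,V)=0$, we have exact sequences, compatible with restriction,
\begin{equation}\label{descent}
0\to E_n\otimes\QZ\to\N[\omega_n]\to H^1(\Gamma_n,E)\to0 .
\end{equation}

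\begin{prop}\label{onto}
Under {\rm(G)}, every $\omega_n$ is surjective on $\N$.
\end{prop}

\begin{proof}
Let $k\ge n$. The simple $\Q_p[G_k]$-modules are the fields $\Q_p(\mu_{p^j})$, $0\le j\le k$, so the module $V_k$ is determined by the dimensions of the spaces $V_k^{\Gamma_j}=V_j$. These are $r_2p^j$ by Lemma \ref{rank}, whence $V_k\simeq\Q_p[G_k]^{r_2}$. Thus $E_k$ has a free $\Z_p[G_k]$-submodule of finite index, and its Herbrand quotient for $\Gamma_n/\Gamma_k$ is $1$:
$$(E_n:\nu_{k,n}E_k)=|H^1(\Gamma_n/\Gamma_k,E_k)| .$$
Inflation being injective, this number divides $c=|X^\circ|$ by Proposition \ref{h1}.

Now let $x\in V_j$ with $j\ge n$. For large $k$, the element $\nu_{k,n}x=p^{k-j}\nu_{j,n}x$ of $V_n$ lies in $cE_n\subset\nu_{k,n}E_k$. Choose $u\in E_k$ with $\nu_{k,n}(x-u)=0$. In the vector space $V_k$, the kernel of $\nu_{k,n}$ is $\omega_nV_k$. Hence $V=E+\omega_nV$.
\end{proof}

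\section{The upper bound for $\A_F$}

\subsection{Twisted descent}

\begin{lemma}\label{swap}
If $a,b\in\Lambda$ are surjective on a $\Lambda$-module $M$, there is a natural $\Lambda$-isomorphism $M[a]/b\simeq M[b]/a$.
\end{lemma}

\begin{proof}
Apply the snake lemma to the action of $b$ on $0\to M[a]\to M\xrightarrow{a}M\to0$.
\end{proof}

For $i\in\Z$ put $\theta=\kappa(\gamma)^i\gamma-1$. Then $M(i)^\Gamma=M[\theta](i)$ and $M(i)_\Gamma=(M/\theta)(i)$. Since $\mu_p\subset F$, we have $\theta\equiv\omega_0\pmod p$.

\begin{prop}\label{twist}
Under {\rm(G)}, for every $i\in\Z$ there is an exact sequence
$$0\to\Div(\N(i)^\Gamma)\to\N(i)^\Gamma\to X^\circ(i)_\Gamma\to0 .$$
\end{prop}

\begin{proof}
The operators $p^l$ and $\omega_l$ are surjective on $\N$, by divisibility and by Proposition \ref{onto}. So is $\theta$: for $i=0$ it is $\omega_0$, and for $i\ne0$ it is bijective on each $V_k$ because $\kappa(\gamma)^i$ is not a root of unity. Moreover $\omega_l\in(p^l,\theta)$, because $\omega_l\equiv\kappa(\gamma)^{-ip^l}-1\pmod\theta$. Therefore
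\begin{align*}
\N[\theta]/p^l&\simeq\N[p^l]/\theta=\N[p^l]/(\omega_l,\theta)&&\text{(Lemma \ref{swap})}\\
&\simeq\N[\omega_l]/(p^l,\theta)&&\text{(Lemma \ref{swap})}\\
&\simeq X^\circ/(\omega_l,p^l,\theta)=X^\circ/(p^l,\theta)&&\text{((\ref{descent}) and Proposition \ref{h1}).}
\end{align*}
Once $p^l$ kills $X^\circ$, the last group is $X^\circ/\theta$. Then $p^l\N[\theta]$ and $p^{l+1}\N[\theta]$ have the same finite index in $\N[\theta]$, so $p^l\N[\theta]$ is divisible and equals $\Div(\N[\theta])$.
\end{proof}

\subsection{Bounding $\A_F$ at a finite layer}

As $R/\hat U=P$ is torsion-free, $\N$ embeds in $F_\infty^\bullet\otimes\QZ$. Its elements come from $p$-units, so Kummer theory gives $\N\subset\Hom(\XX,\mu_{p^\infty})$. The group $\A'_F$ also embeds in $F_\infty^\bullet\otimes\QZ$, by $a\mapsto a\otimes\frac1p$.

\begin{lemma}[\cite{Gre78}]\label{kummer}
We have $\Div(\N(-1)^\Gamma)[p](1)\subset\A'_F$. If $F$ satisfies Leopoldt's conjecture, then $\dim_{\mathbb F_p}\A'_F=r_2$.
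\end{lemma}

\begin{proof}
Let $\tilde F$ be the compositum of the $\Z_p$-extensions of $F$, and put $Z=\Gal(\tilde F/F_\infty)$. Then $\Gal(\tilde F/F)\simeq Z\times\Gamma$, so $\A'_F=\Hom(Z,\mu_p)$, and Leopoldt's conjecture says that $Z\simeq\Z_p^{r_2}$.

The elements of $\N(-1)^\Gamma$ are characters of $(\XX)_\Gamma$, the Galois group over $F_\infty$ of the maximal abelian pro-$p$-extension of $F$ unramified outside $p$. The quotient of this group by its torsion is $Z$. A character lying in a divisible group of characters vanishes on torsion elements, hence factors through $Z$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.1]{MN13}}]\label{main}
Assume {\rm(G)}. Let $m$ be such that $\Gamma_m$ acts trivially on $X^\circ$, and let $n=m+1$. For every $i\in\Z$ there is an exact sequence
$$0\to\Div(\N(i)^\Gamma)[p]\to(\hat U'_n/p)^{G_n}(i)\to X^\circ(i)_\Gamma[p]\to0 .$$
If moreover $F$ satisfies Leopoldt's conjecture, there is an exact sequence
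$$0\to\A'_F\to(\hat U'_n/p)^{G_n}\to X^\circ(-1)_\Gamma[p](1)\to0 .$$
\end{thm}

\begin{proof}
The first term in Proposition \ref{twist} is divisible, so the sequence stays exact on $p$-torsion:
$$0\to\Div(\N(i)^\Gamma)[p]\to\N[p]^\Gamma(i)\to X^\circ(i)_\Gamma[p]\to0 .$$
Let $x\in\N[p]^\Gamma$, and let $\xi$ be its image under (\ref{descent}) in $H^1(\Gamma_m,E)\simeq X^\circ$. Its image in $H^1(\Gamma_n,E)$ is $\nu_{n,m}\xi=p\xi=0$. Hence $x\in(E_n\otimes\QZ)[p]=E_n/p$. This proves that $\N[p]^\Gamma=(E_n/p)^{G_n}$, and gives the first sequence.

Since $X^\circ/\theta$ is finite, its $p$-torsion has the same dimension as $X^\circ/(p,\theta)=X^\circ/(p,\omega_0)$. So the second and third terms of the sequence have finite dimensions independent of $i$, and the same holds for the first term. For $i=0$ that term is $E_0/p$ by (\ref{descent}), of dimension $r_2$ by Lemma \ref{rank}. Under Leopoldt's conjecture the inclusion of Lemma \ref{kummer} is therefore an equality, and the case $i=-1$, twisted once, is the second sequence.
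\end{proof}

\noindent\textbf{Remarks}:
(i) Any $n>m$ will do, since $\nu_{n,m}$ acts on $X^\circ$ as $p^{n-m}$.\\
(ii) An automorphism of $F_\infty$ preserving $F$ commutes with $\Gamma$, because $\kappa$ is injective on $\Gamma$. It therefore commutes with all the maps above, and the sequences also respect the Galois action below $F$.

\section{A complement: the lower bound for $\A_F$}

We now drop hypothesis (G). It entered Proposition \ref{h1} only through (\ref{two}), which holds unconditionally for large $n$. Indeed, the $\nu_{k,n}$ are then prime to a fixed non-zero annihilator of $X$, so the $X[\nu_{k,n}]$ are finite; and $X^\circ\cap\omega_nX=0$ because $\bigcap_n\omega_nX=0$. Hence
\begin{equation}\label{large}
H^1(\Gamma_n,E)\simeq X^\circ\quad\text{for large }n .
\end{equation}
Lemmas \ref{rank} and \ref{kummer} and sequence (\ref{descent}) did not use (G).

The lower bound involves $\Nt=\varinjlim(\tilde U_n\otimes\QZ)$ and $\LL=\Hom(\fr_\Lambda\XX,\mu_{p^\infty})$. For this reason we now use two textbook facts \cite[\S\S13.2 and 13.5]{Wa97}. First, if $Y$ is a finitely generated $\Lambda$-module of rank $r$, then $\rank_{\Z_p}Y/\omega_n=rp^n+O(1)$ and $\fr_\Lambda Y$ embeds with finite index in $\Lambda^r$. Second, $\XX$ has $\Lambda$-rank $r_2$.

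\begin{prop}[{cf.\ \cite{Ku72, Ko91} and \cite[Proposition 1.7]{MN13}}]\label{cofree}
The Pontrjagin dual of $\Nt$ is isomorphic to $\Lambda^{r_2}$, we have $\Nt^\Gamma=\tilde U'_F\otimes\QZ$, and the natural map $\Nt\to\N$ gives an exact sequence
$$0\to X^\circ\to\Nt\to\LL\to0 .$$
\end{prop}

\begin{proof}
By (\ref{descent}), (\ref{large}) and Lemma \ref{rank}, for large $n$ the $\Z_p$-module $\N[\omega_n]$ is cofinitely generated of corank $r_2p^n+O(1)$. With Nakayama's lemma, this shows that the dual $Y$ of $\N$ is finitely generated over $\Lambda$, of rank $r_2$. Dualizing $Y\to\fr_\Lambda Y\hookrightarrow\Lambda^{r_2}$, we get a map $\pi:I\to\N$ with finite kernel, where $I$ is dual to $\Lambda^{r_2}$. The Kummer dual of $\pi(I)$ is a torsion-free quotient of $\XX$ of rank $r_2$, so $\pi(I)=\LL$.

The module $M_n=\Hom(\QZ,I^{\Gamma_n})$ is free of rank $r_2$ over $\Z_p[G_n]$. We have $M_n=M_k^{\Gamma_n}=\nu_{k,n}M_k$ and $I^{\Gamma_n}=M_n\otimes\QZ$. On the other hand $\Hom(\QZ,\N^{\Gamma_n})=E_n$ by (\ref{descent}), since $X/\omega_n$ has no non-zero divisible subgroup. Thus $\pi$ embeds $M=\bigcup M_n$ in $E$, and is recovered by tensoring this embedding with $\QZ$. In particular $\Ker\pi\simeq\tor_{\Z_p}Q$, where $Q=E/M$.

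As $M$ has no $\Gamma_n$-cohomology in positive degree, $H^1(\Gamma_n,E)\simeq H^1(\Gamma_n,Q)$, and $Q^{\Gamma_n}=E_n/M_n$ has bounded rank by Lemma \ref{rank}. So $Q$ has finite rank and finite torsion, say of order $t$. An open subgroup of $\Gamma$ acts trivially on $\tor_{\Z_p}Q$ and on $Q\otimes\Q_p$, and its elements $\sigma$ satisfy $\sigma^t-1=t(\sigma-1)=0$ on $Q$. For large $n$, therefore, $\Gamma_n$ acts trivially on $Q$, the $\Z_p$-module $Q=E_n/M_n$ is finitely generated, and (\ref{large}) gives
$$X^\circ\simeq H^1(\Gamma_n,Q)\simeq\tor_{\Z_p}Q\simeq\Ker\pi .$$

It remains to show that $M_j=\tilde U'_j$ for all $j$. The norms are surjective on the $M_k$ and on the $p$-primary roots of unity, so $M_j\subset\tilde U'_j$. Conversely, compactness gives $\tilde U'_j=\nu_{k,j}\tilde U'_k\subset\nu_{k,j}E_k$. Fix a large $n\ge j$. The image of $\tilde U'_j$ in $Q$ lies in $\nu_{k,j}Q\subset p^{k-n}Q$ for every $k\ge n$, so it is zero. Hence $\tilde U'_j\subset M^{\Gamma_j}=M_j$.
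\end{proof}

From here the argument is that of \cite{MN13}.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.5]{MN13}}]
For every $i\in\Z$ there is an exact sequence
$$0\to(X^\circ)^\Gamma[p](i)\to(\tilde U'_F/p)(i)\to\Div(\LL(i)^\Gamma)[p]\to X^\circ(i)^\Gamma/p\to0 .$$
If $F$ satisfies Leopoldt's conjecture, there is an exact sequence
$$0\to\tilde U_FF^{\bullet p}/F^{\bullet p}\to\A_F\to(X^\circ(-1)^\Gamma/p)(1)\to0 .$$
\end{thm}

\begin{proof}
By Proposition \ref{cofree}, $\Nt[\theta]\simeq(\QZ)^{r_2}$, and its image in $\LL[\theta]$ has finite index. Hence
$$0\to X^\circ[\theta]\to\Nt[\theta]\to\Div(\LL[\theta])\to0$$
is exact. The snake lemma for multiplication by $p$ gives the first sequence, because $\Nt[\theta][p]=\Nt^\Gamma[p]=\tilde U'_F/p$.

The space $\Div(\LL(-1)^\Gamma)[p](1)$ has dimension $r_2$, and $\LL\subset\N$. Under Leopoldt's conjecture it thus equals $\A'_F$, by Lemma \ref{kummer}. The second sequence follows on taking inverse images in $F^\bullet/F^{\bullet p}$, since $\tilde U_F$ contains the $p$-primary roots of unity of $F$.
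\end{proof}

\end{document}
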